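\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\tO}{\tilde O}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Glass Transition in Three Dimensions from a\\ Real Space Renormalisation Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Significance.} Whether the ideal glass of mean-field theory survives fluctuations in three dimensions is a long-standing question. Migdal--Kadanoff calculations on disordered spins with few states suggest that it does not. We show that for spins with many states, decimated in large cells, the same method can be controlled rigorously on all length-scales, and that it then yields a true glass phase in three dimensions.

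\begin{abstract}
Migdal--Kadanoff studies of disordered models of glasses with $2^M$ states per site place the lower critical dimension above four for every $M$. This estimate extrapolates numerical flows obtained for $M\le7$ with the smallest renormalisation cell. We solve the flow of the finite-dimensional Random Energy Model at large $M$, keeping the same treatment of the random fields but decimating many spins per branch. We prove that a glass phase exists in dimension three, and in dimensions arbitrarily close to $14/5$. We construct a zero-temperature glass fixed point, compute its stiffness exponent, and show that the transition temperature tends to the Kauzmann temperature as $M\to\infty$. The results hold at large but finite $M$ and for infinitely many iterations. The avoidance of the transition in three dimensions is therefore not a general prediction of the method.
\end{abstract}

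\section{Introduction}

The Random First Order Transition (RFOT) theory attributes the slowing down of super-cooled liquids to an entropy crisis at a Kauzmann temperature $T_K$ \cite{KTW}. Its simplest realisation is the Random Energy Model (REM) \cite{Derrida}. In finite dimensions the mechanism is in doubt, because coarse-graining generates random fields. These favour particular local configurations and compete with the interactions that propagate amorphous order.

Angelini and Biroli studied this competition with the Migdal--Kadanoff renormalisation group (MK-RG) for spins with $q=2^M$ states \cite{AB}. They found a glass phase, governed by a zero-temperature fixed point, only above a dimension $d_L(M)$. An exponential fit to their data for $M\le7$ gave $d_L(\infty)=4.18\pm0.14$, and they concluded that the transition is avoided in three dimensions. Later reviews retain this estimate \cite{AB2,Angelini}, and we know of no analysis that has lowered it. The large-$M$ regime matters because it is the one expected to describe particles, and it is out of reach of direct iteration, since each bond carries $4^M$ numbers.

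Here we treat this regime analytically. We keep the model, the definition of couplings and fields, and the field-moving rule of \cite{AB}. We change the cell, which is a free choice in MK-RG: each branch contains $n$ decimated spins instead of one, with $n$ large. The number of branches is then large even in three dimensions, and this provides a small parameter. The main result is that the couplings grow without bound below $T_K$ and vanish above it, up to a temperature window that closes as $M\to\infty$. No symmetry forbids the random fields, and no correlation between fields and couplings is neglected.

The result concerns MK-RG with these cells. It does not settle the problem on the cubic lattice, nor the large-$M$ behaviour of the smallest cell. Complete proofs are given in the Supporting Information (SI).

\section{Analyzed model}

We consider the finite-dimensional REM \cite{FPR,AB},
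\[
H=\sum_{(i,j)}E_{ij}(\sigma_i,\sigma_j),\qquad \sigma_i\in\{1,\dots,q\},\qquad q=2^M,
\]
where all the $E_{ij}(\sigma,\sigma')$ are independent centred Gaussians of variance $M/2$. We write $\beta=1/T$, and $S=\ln q$ for the infinite-temperature entropy of one spin.

In the cells used below there are two bonds per decimated spin. The annealed entropy per spin is thus $S-\beta^2M/2$, and it vanishes at
\[
T_K=(2\ln2)^{-1/2}.
\]

\section{Couplings, fields and RG procedure}

Following \cite{AB}, we split the matrix $K=-E$ of a bond as
\[
K(\sigma,\sigma')=\av K+J(\sigma,\sigma')+V_L(\sigma)+V_R(\sigma').
\]
Here $\av\cdot$ is the uniform average over the entries, the fields $V_L,V_R$ have zero sum, and so does every row and column of the coupling $J$.

A cell joins two external spins $\sigma,\sigma'$ by $b$ parallel branches. Each branch is a chain of $n$ internal spins and $n+1$ links, numbered $0,\dots,n$:
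\[
\sigma-\tau_1=\tau_2=\cdots=\tau_n-\sigma'.
\]
The two end links are single bonds and the inner links are double bonds. Each internal spin thus brings one bond on either side, as in the usual diamond. The cell has length $n+1$ and contains $2nb$ bonds, so its dimension is
\begin{equation}
d=\frac{\ln(2nb)}{\ln(n+1)}.\label{dim}
\end{equation}

The external fields stay in place on branch $i=1$ and are moved to the adjacent internal spin on all other branches \cite{DBM,AB}. Let $K_k$ be the total matrix of link $k$. Branch $i$ contributes
\begin{align}
W_i(\sigma,\sigma')=T\ln\sum_{\tau}\exp\beta\Big[&J_0(\sigma,\tau_1)+V_{R,0}(\tau_1)+\sum_{k=1}^{n-1}K_k(\tau_k,\tau_{k+1})\nonumber\\
&+V_{L,n}(\tau_n)+J_n(\tau_n,\sigma')+\mathbf 1_{i\ge2}\big(V_{L,0}(\tau_1)+V_{R,n}(\tau_n)\big)\Big],\label{RG}
\end{align}
which becomes a maximum over $\tau$ at $T=0$. Up to a constant, the renormalised bond is
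\begin{equation}
K'=\sum_{i=1}^bU_i,\qquad U_i=W_i-\av{W_i}+\mathbf 1_{i=1}\big(V_{L,0}(\sigma)+V_{R,n}(\sigma')\big).\label{pieces}
\end{equation}
The $2nb$ input bonds are independent and identically distributed. For $n=1$ this is exactly the recursion of \cite{AB}. We denote by $v_J(x)$ and $v_H(x)$ the variances of an entry of $J$ and of $V_L$ after $x$ steps, that is, on the scale $\ell=(n+1)^x$.

\section{RG flow and fixed points}

We fix $\delta\in(0,1/5)$ and consider cells with
\begin{equation}
M^{4/5}\le n\le M^{1-\delta},\qquad M^{9/5}\le b\le M^2.\label{window}
\end{equation}

\begin{theorem}
For every $\varepsilon>0$ there is $M_0(\delta,\varepsilon)$ such that the following holds for all $M\ge M_0$ and all cells \eqref{window}. The implied constants depend only on $\delta$ and $\varepsilon$.

(i) Glass phase. If $0\le T\le T_K-\varepsilon$, then for every $x\ge0$
\begin{equation}
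v_J(x+1)=\frac{\pi^2b}{6}\Big(\frac{v_J(x)}{S}-T^2\Big)\big(1+O(M^{-0.39})\big),\qquad \frac{v_H(x)}{v_J(x)}=O(M^{-0.56}).\label{flow}
\end{equation}
In particular $v_J(x)\to\infty$. The growth occurs in typical samples: $\av{J^2}/v_J(x)-1$ has root mean square $O(M^{-0.39})$.

(ii) Liquid phase. If $T\ge T_K+\varepsilon$, then $v_J(x)\to0$, doubly exponentially in $x$.

(iii) Glass fixed point. There is a bond distribution with $v_J>0$ which, up to additive constants, the $T=0$ recursion maps to itself multiplied by $(n+1)^{\theta_G}$, where
\begin{equation}
\theta_G=\frac{\ln(\pi^2b/6S)+O(M^{-0.39})}{2\ln(n+1)}>0.\label{theta}
\end{equation}
\end{theorem}

We measure $\theta_G$ on the energy scale, $\sqrt{v_J}\propto\ell^{\theta_G}$. By \eqref{flow}, the same formula describes the large-scale growth throughout the glass phase.

The mechanism is the following. A branch resembles a REM with $q^n$ levels of variance $2nv_J$, which freezes at the inverse temperature $m=\sqrt{S/v_J}$. The free energy of a frozen REM has variance $\frac{\pi^2}{6}(m^{-2}-T^2)$ \cite{GD}. Adding $b$ branches gives \eqref{flow}, provided these fluctuations are a true coupling and not a field.

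This proviso means that different boundary conditions must select different internal configurations. If two configurations agree on a run of $j$ spins, they lose an entropy $jS$. They share at most $2j-1$ bonds there, and each shared bond saves a large-deviation cost $S/2$. Agreement is therefore penalised by at least $S/2$. The penalty exceeds the fluctuations of the cost, which are of order $\sqrt{nS}$, as long as $n\ll S$.

To make this argument hold on all scales we exhibit a class of distributions that the RG preserves. We keep track of the $b$ independent matrices $U_i$ in \eqref{pieces}, which we call \emph{pieces}. Piece $1$ is \emph{special}, and the others are \emph{regular} and identically distributed.

We require each piece to be \emph{exchangeable}: its law is invariant under separate permutations of rows and of columns. For $n\ge2$ the RG preserves this property. Indeed, relabelling $\sigma$ and $\tau_1$ by the same permutation leaves the law of \eqref{RG} unchanged, and likewise for $\sigma'$ and $\tau_n$.

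Write $U_i=j_i+h_i^L+h_i^R$ for the splitting of a piece into coupling and fields. Let $v_i^L(\sigma)$ and $v_i^R(\sigma')$ be the empirical variances of a row and of a column of $U_i$. Let $\|\cdot\|_p$ be the $L^p$ norm of one entry over the disorder. We say that the pieces satisfy $\mathcal H(\lambda)$ if, in units of $\lambda$,
\begin{align}
&\|U_i\|_p\le S^{1/4}p\quad(1\le p\le2M)&&\text{for all }i,\tag{H1}\\
&\|U_i\|_{24}\le\ln S&&\text{for }i\ge2,\tag{H2}\\
&\|h_i^{L,R}\|_4\le S^{-0.28}&&\text{for }i\ge2,\tag{H3}\\
&\|v_i^{L,R}-1\|_2\le S^{-0.39}&&\text{for }i\ge2.\tag{H4}
\end{align}

\begin{lemma}
Fix $\alpha_0<1$, let $M$ be large and assume \eqref{window}. Suppose the pieces satisfy $\mathcal H(\lambda)$ and $T\le\alpha_0\lambda\sqrt{b/S}$. Then the new pieces satisfy $\mathcal H(\lambda')$, with all right-hand sides multiplied by $o(1)$, for some $\lambda'$ with
\[
\lambda'^2=\frac{\pi^2}{6}\Big(\frac{b\lambda^2}{S}-T^2\Big)\big(1+O(S^{-0.39})\big).
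\]
All estimates depend only on $\delta$ and $\alpha_0$.
\end{lemma}

The Lemma and part (ii) are proved in the SI. We now deduce the other two parts.

\begin{proof}[Proof of (i)]
An initial bond is a sum of $b$ independent Gaussian matrices whose entries have variance $\lambda_0^2=M/2b$. After subtracting their means they satisfy $\mathcal H(\lambda_0)$, and $\lambda_0\sqrt{b/S}=T_K$. The Lemma therefore applies at the first step. Since $b\gg S$, it gives $\lambda'>\lambda$, so it applies at every later step with the same $\alpha_0$.

Under $\mathcal H(\lambda)$, a regular piece has $\av{j_i^2}=\av{v_i^L}-\av{(h_i^R)^2}=\lambda^2(1+O(S^{-0.39}))$ in $L^2$. The special piece contributes $O(\lambda^2S^{1/2})$. Hence $v_J=b\lambda^2(1+O(S^{-0.39}))$ and $v_H=O(b\lambda^2S^{-0.56})$, which gives \eqref{flow}. The cross terms in $\av{J^2}$ are exponentially small, because exchangeability gives $\E\av{j_ij_k}^2=\E\av{j_i^2}\,\E\av{j_k^2}/(q-1)^2$ for $i\ne k$.
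\end{proof}

\begin{proof}[Proof of (iii)]
Consider the pairs of exchangeable laws for $U_1$ and $U_2$, with $\av{U_i}=0$, that satisfy $\mathcal H(1)$. They form a non-empty, convex and weakly compact set. Apply the $T=0$ recursion, then divide by the number that restores $\E v_2^L=1$. By the Lemma this number is $\lambda'(1+o(S^{-0.39}))$, so the set is mapped into itself. The map is weakly continuous, since the recursion is Lipschitz and (H1) gives uniform integrability. The Schauder--Tychonoff theorem provides a fixed point, and the value of $\lambda'$ gives \eqref{theta}.
\end{proof}

\section{Lower critical dimension and Kauzmann transition}

To obtain three dimensions, choose $9/10<a<1$ and set
\[
n=\lfloor M^a\rfloor,\qquad b=\big\lfloor (n+1)^3/2n\big\rfloor.
\]
These cells satisfy \eqref{window} for large $M$. Their dimension is at most $3$, and differs from $3$ only through the rounding of $b$. By the Theorem they have a glass phase and a liquid phase, the boundary between the two tends to $T_K$, and
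\[
\theta_G\to1-\frac1{2a}\in\Big(\frac49,\frac12\Big).
\]

More generally, \eqref{window} covers every limiting dimension between $14/5$ and $7/2$. For $n\simeq M^a$ the exponent tends to $(d-1)/2-1/(2a)$. The smallest dimension in which a cell of our family has a glass phase therefore obeys
\[
\limsup_{M\to\infty}d_L(M)\le\frac{14}{5},
\]
to be compared with the estimate $4.18$ for $n=1$. The conclusion is the same if the dimension is defined from the cross-section of the cell, since $1+\ln b/\ln(n+1)$ is smaller than \eqref{dim}.

A large cell does not create order by itself. At fixed $M$, $d$ and $T>0$, each inner link contracts Hilbert's projective distance by an independent factor smaller than one. The coupling across a branch is then exponentially small in $n$, while $b$ is only a power of $n$. By \eqref{contract} below, the flow goes to the liquid for large $n$. The glass phase is thus due to the large number of states.

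\section{Relations with previous RG approaches}

The closest work is \cite{AB,AB2}, from which we take the model and the treatment of the fields. Our theorem confirms its picture of a disordered zero-temperature fixed point with $\theta_G<d-1$, and does not conflict with its numerical data. It shows that the conclusion $d_L>3$ fails once both $M$ and the cell are large.

Cammarota, Biroli, Tarzia and Tarjus applied MK-RG to a replica field theory, using a saddle-point approximation \cite{CBTT}. They found a three-dimensional transition at an unrenormalised $T_K$, with energy scales growing as $\ell^{d-1}$. That approximation was criticised in \cite{AB} for missing the effect of the disorder. With the disorder treated exactly we recover their transition, but with a much smaller exponent.

Evidence against a transition comes from models with small $M$, both in MK-RG \cite{DBM,YM} and in recent simulations of a long-range proxy \cite{Gupta}. It does not bear on our regime. The hierarchical REM of Dyson type \cite{Castellana,Castellana2} is a different construction, based on long-range interactions.

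The rigorous results on MK flows that we know of in this context concern the Ising spin glass in zero field, where symmetry prevents fields from appearing. Collet and Eckmann proved order for very many branches \cite{CE}, and Pei has recently proved it on the three-dimensional diamond \cite{Pei}. The idea of using a central limit theorem in the number of branches comes from \cite{CE,Gardner}. Our proof combines it with standard tools for extremes: exponential tilting \cite{BR}, a truncated second moment, and Stein--Chen approximation \cite{BHJ}.

\section{Discussion and conclusion}

We have shown that a real space RG of the finite-dimensional REM can have a true glass transition in three dimensions. At large $M$ the functional flow reduces to the single equation \eqref{flow}. Its first step contains the entropy crisis of RFOT theory, and its later steps describe a zero-temperature fixed point. This gives a direct link between the mean-field and RG descriptions, which was posed as an open problem in \cite{AB}.

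Several questions remain. We have not estimated $M_0$, and the proof would give a very large value. We do not control the window around $T_K$, so we obtain no critical exponents. The bound $14/5$ comes from our error estimates: the conditions $n\ll M\ll b$ of the physical argument suggest $2$, but we have not proved this. Finally, the smallest cell at $M\le7$ and large cells at large $M$ give opposite answers in three dimensions. Deciding which is closer to the cubic lattice requires going beyond MK-RG.

\appendix
\section{Supporting Information: proof of the Lemma}

We set $\lambda=1$ and
\[
t=\sqrt{S/b}\le CS^{-0.4},\qquad \Delta=\sqrt{nS}\in[cS^{0.9},S].
\]
A branch contains $N=2nb$ pieces, indexed by $e$. The symbol $\tO$ hides powers of $\ln S$, and \emph{negligible} means smaller than every inverse power of $S$. We write $|A|_\infty$ for the largest absolute entry of a matrix.

We use Bernstein's inequality in the following form. If at most $S^4$ independent variables satisfy $\|Z_e\|_k\le Bk$ for $k\le2M$, then for $p\le2M$
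\begin{equation}
\Big\|\sum_e(Z_e-\E Z_e)\Big\|_p\le C\Big(p\sum_e\operatorname{Var}Z_e\Big)^{1/2}+CpB\ln S.\label{B}
\end{equation}
Indeed, for centred variables and even $p$, the $p$-th moment is at most $p!\,u^{-p}\exp(\sum_e\sum_{k=2}^pu^k\E|Z_e|^k/k!)$. Splitting at $|Z_e|=CB\ln S$ bounds the exponent by $1+Cu^2\sum_e\operatorname{Var}Z_e$ when $u\le c/(B\ln S)$. Optimising over $u$ gives \eqref{B}.

\paragraph{Step 1: rough bounds and truncation.}
By \eqref{B} and $\mathcal H(1)$, we have $\|J\|_{2M}\le C\sqrt{Sb}$ and
\begin{equation}
t\|V_{L,R}\|_p\le C\big(S^{0.22}\sqrt p+pS^{-0.15}\ln S\big).\label{V}
\end{equation}
A matrix has $2^{2M}$ entries, so $\||J|_\infty\|_{2M}\le2\|J\|_{2M}$. Changing $\sigma$ changes $W$ by at most $2|J_0|_\infty$, and similarly for $\sigma'$. Therefore
\begin{equation}
t\|W-\av W\|_{2M}\le CS.\label{rough}
\end{equation}

We now replace by zero every piece with $|U|_\infty>8MS^{1/4}$. By (H1) this alters the branch with probability at most $Nq^{-2}$. The truncated pieces are independent and exchangeable. They satisfy $\mathcal H(1)$ up to a factor $2$, and $\|U\|_k\le CS^{1/4}k$ for all $k$. Steps 2--6 concern the truncated branch. There all energies are bounded by a power of $S$, so negligible events do not affect moments of fixed order.

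\paragraph{Step 2: labels and tilting.}
By exchangeability, each piece can be represented as a random matrix, its \emph{shape}, composed with independent uniform permutations of rows and columns. The images of a spin value under these permutations are its \emph{labels}. Fix at most four distinct entries $(\sigma,\sigma')$ of $W$. Let $\F$ be generated by all shapes and by the labels of these external values.

A \emph{path} is a configuration $\tau$ attached to one of the chosen entries. Up to a constant, the bracket in \eqref{RG} is $\sum_eY_e$. For an inner piece $Y_e$ is an entry of $U_e$. In link $0$,
\[
Y_e=j_e(\sigma,\tau_1)+h^R_e(\tau_1)+\mathbf 1_{i\ge2}\,h_e^L(\tau_1),
\]
and link $n$ is the mirror image.

Given $\F$, let $\mu$ be the law under which all labels of the internal spins of a path are independent and uniform. Under $\mu$ the $Y_e$ are independent and centred. Call a path \emph{generic} if $\tau_1$ differs from all chosen $\sigma$ and $\tau_n$ from all chosen $\sigma'$. The true law of a generic path is $\mu$ conditioned to avoid at most four labels in each permutation.

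For $m\in[t/2,2t]$ define
\[
\varphi_e=\ln\mu(e^{mY_e}),\qquad \kappa_e=mY_e-\varphi_e,\qquad \kappa=\sum_e\kappa_e,\qquad \tilde\mu=e^{\kappa}\mu,\qquad D_e=\tilde\mu(\kappa_e).
\]
We call $\kappa_e$ the \emph{cost} of piece $e$. Let $X_e$ be $m^2$ times the largest second moment of $Y_e$ under the tilts $e^{m'Y_e}$, $0\le m'\le2m$. Then $\varphi_e$ and $D_e$ lie between $0$ and $\min(X_e,X_e^{1/2})$.

With $B=CS^{1/4}$ we have $\E e^{|Y_e|/B}\le2$ and $mB\le CS^{-0.15}$. Put $Q_e=\ln\mu(e^{|Y_e|/B})$. Under each of the above tilts, $e^{|Y_e|/2B}$ has mean at most $e^{Q_e}$. Hence $X_e^{1/2}\le CmB(1+Q_e)$, where $\E e^{Q_e}\le2$. For $k\le2M$ this gives
\begin{equation}
\|\varphi_e\|_k+\|D_e\|_k\le CS^{-0.15}k,\qquad \|X_e\|_k\le CS^{0.7}k.\label{E1}
\end{equation}

Taylor expansion shows that $2\varphi_e$, $2D_e$ and $X_e$ all equal $m^2\mu(Y_e^2)+O(m^3\rho_e)$, with $\rho_e=\mu(|Y_e|^3e^{2m|Y_e|})$. For a regular piece, (H2) and H\"older's inequality give $\|\rho_e\|_4\le C\ln^3S$, while (H3) and (H4) give $\|\mu(Y_e^2)-1\|_2\le CS^{-0.39}$. For a special piece we use $X_e\le m^2\mu(Y_e^2e^{2m|Y_e|})$ and (H1). Thus
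\begin{align}
\text{regular:}\quad&2\varphi_e,\ 2D_e,\ X_e=m^2\big(1+O(S^{-0.39})\big)\ \text{in }L^2,\qquad \|X_e\|_4=\tO(m^2),\label{E2}\\
\text{special:}\quad&\|X_e\|_4\le Cm^2S^{1/2}\le CS^{-0.3}.\label{E3}
\end{align}

By continuity we can fix a deterministic $m$ such that $\sum_e\E D_e=S/2$ over the pieces of an inner bond. Then $m=t(1+O(S^{-0.39}))$, and $\alpha=mT$ stays bounded away from $1$. Let $\kappa_\partial$ be the cost of the two end links. The sum of $\E D_e$ over these links is $D_\partial=S+O(S^{0.61})$.

\paragraph{Step 3: typical shapes.}
For two paths, a link is \emph{shared} if they agree at both of its ends. It is \emph{half shared} if they agree at exactly one end and that end is internal. On a half-shared link, extend $\mu$ to both paths by using common labels at the common end. Put $\chi_e=\ln\mu(e^{\kappa_e+\kappa_e'})$, where the prime refers to the second path. For an interval $I$ of links, let $\nu_I$ be $S/2$ times its number of bonds.

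We claim that, outside an event of probability $e^{-cS^{0.8}}$, the following hold for all chosen entries:
\begin{itemize}
\item[(a)] $|\sum_{e\in I}D_e-\nu_I|\le\Delta$ for all $I$, and $\sum_eX_e\le C\Delta^2$.
\item[(b)] $\omega:=\Delta^{-1}\tilde\mu(|\kappa_\partial-D_\partial|)\le S^{-0.1}$.
\item[(c)] At least $nb$ inner pieces are \emph{tame}: under $\tilde\mu$, their cost has variance at least $m^2/2$ and third absolute central moment at most $m^3\ln^4S$.
\item[(d)] $m|V_{L,0}(\sigma)|\le S/2$ and $m|V_{R,n}(\sigma')|\le S/2$.
\item[(e)] $\sum_e\chi_e\le S/32$ on each link, for each way of half sharing it.
\end{itemize}
We use \eqref{B} with $p=S^{0.8}$, Markov's inequality and a union bound.

For (a), the mean of $\sum_ID_e$ is $\nu_I+O(S^{0.61})$. By \eqref{E1}--\eqref{E3} its fluctuation is at most $C\sqrt{pn}\,S^{-0.29}+\tO(S^{0.65})=o(\Delta)$. The sum of the $X_e$ has mean $O(\Delta^2)$ and fluctuation $\tO(S^{1.5})=o(\Delta^2)$.

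For (b), we have $\Delta\omega\le(\sum X_e)^{1/2}+|\sum(D_e-\E D_e)|$, with sums over the end links. Hence
\begin{equation}
\|\omega\|_p\le C\Delta^{-1}\big[(S+pS^{0.7}\ln S)^{1/2}+pS^{-0.15}\ln S\big].\label{omega}
\end{equation}
This is $\tO(S^{-0.15})$ at $p=S^{0.8}$, and $O(S^{-0.4})$ for fixed $p$.

For (c), the regular inner pieces are tame independently, each with probability $1-o(1)$. Item (d) follows from \eqref{V}.

For (e), we apply Step 2 to $Y_e+Y_e'$. This gives $\|\chi_e\|_k\le CS^{-0.15}k$ and, for regular pieces, $\chi_e=m^2\mu(Y_eY_e')+\tO(m^3)$ in $L^2$. Since the rows and columns of $j_e$ sum to zero, $\E\mu(Y_eY_e')\le\E(h_e^L)^2+\E(h_e^R)^2$. The sum over a link thus has mean at most $CS^{0.61}$ and fluctuation $\tO(S^{0.65})$.

Until the end of Step 5 we condition on $\F$, assume (a)--(e), and consider thresholds $y$ with $|y-nS|\le\ln^2S$.

\paragraph{Step 4: one path.}
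To treat all temperatures at once, we attach to each path an independent standard Gumbel variable $G$. Under $\mu$, the probability that $\kappa+\alpha G>y$ is $e^{-y}\tilde\mu(f(\kappa-y))$, where $f(z)=e^{-z}\Prob(\alpha G>-z)$. The function $f$ is bounded and log-concave, hence of bounded variation. It satisfies $\int f=\Gamma(1-\alpha)$ and $\int|z|f\le C$.

By the Berry--Esseen theorem, replacing the total cost of the tame pieces by a Gaussian of the same mean and variance changes $\tilde\mu(f(\kappa-y))$ by $\tO(m)/\Delta$. Let $g$ be the density of this Gaussian plus the cost of the other inner pieces. It depends only on the inner shapes. By (a) and (c), the Gaussian has variance of order $\Delta^2$, so $|g'|\le C/\Delta^2$. By (a) and Chebyshev's inequality, $g(nS-D_\partial)$ is of order $1/\Delta$.

Replacing $\kappa_\partial$ by $D_\partial$ and $y$ by $nS$ in the argument of $g$, we obtain
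\begin{equation}
\Lambda(y):=q^ne^{-y}\tilde\mu(f(\kappa-y))=e^{\zeta-y}\big(1+O(\eta)\big),\qquad \eta=\omega+\tO(S^{-0.4}).\label{Lambda}
\end{equation}
Here
\[
\zeta=nS+\ln\big[\Gamma(1-\alpha)g(nS-D_\partial)\big]=nS-\ln\Delta+O(1)
\]
is the same for all entries. If the inner shapes violate (a) or (c), we set $\zeta=nS$.

Call a path \emph{admissible} if it satisfies two conditions:
\begin{itemize}
\item Its cost on every interval $I$ is at most $\nu_I+S/8$.
\item For every link and every way of half sharing it, the $\mu$-mean of $\exp\sum_e\kappa_e'$ over that link, given the labels of the path, is at most $e^{S/16}$.
\end{itemize}
For $0\le u\le1$ we have $\ln\tilde\mu(e^{u\kappa_e})\le uD_e+u^2X_e/2$. Taking $u=c/n$ and using (a), the first condition fails with $\tilde\mu$-probability at most $Cn^2e^{-cS/n}$. This is negligible because $n\le M^{1-\delta}$. By (e) and Markov's inequality, the second fails with $\tilde\mu$-probability at most $Cne^{-S/32}$.

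Since $m|Y_e|\le CS^{0.85}$, each label value has $\tilde\mu$-probability at most $q^{-1+o(1)}$. The conditioning that distinguishes the true law of a generic path from $\mu$ therefore has a negligible effect.

Non-generic paths form a fraction at most $4/q$ at each end. For them the moved field is $V_{L,0}(\sigma)$ or $V_{R,n}(\sigma')$, which by (d) multiplies $\E e^\kappa$ by at most $\sqrt q$ per end. Hence $\sum_\tau\E e^{\kappa}\le2q^n$, and non-generic paths contribute a fraction $O(q^{-1/2})$ of this bound.

We conclude that a generic path is admissible and exceeds $y$ with probability $q^{-n}\Lambda(y)$, up to a negligible relative error. The probability that some non-generic or inadmissible path exceeds $y$ is negligible.

\paragraph{Step 5: Poisson approximation.}
Choose a threshold for each entry. Say that a path is \emph{counted} if it is generic and admissible and $\kappa+\alpha G$ exceeds its threshold. Let $\mathcal N$ be the number of counted paths.

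Fix a counted path $\pi$ and its labels. Let $\pi'\ne\pi$ be a generic path that agrees with it on exactly a non-empty set $A$ of internal sites, made of $r$ maximal runs. The probability that $\pi'$ is counted is at most $\Gamma(1-\alpha)e^{-y}\E[e^{\kappa'}|\pi]$. Drawing its remaining labels from $\mu$, instead of without replacement, changes this bound by a factor at most $2$. The expectation then factorises over links:
\begin{itemize}
\item A run of $j$ sites carries at most $2j-1$ shared bonds, since sharing both end links in one run would mean $\pi'=\pi$. By admissibility these bonds contribute at most $e^{jS-S/2+S/8}$.
\item Each run borders at most two half-shared links, each contributing at most $e^{S/16}$.
\item Every other link contributes $1$.
\end{itemize}
There are at most $4q^{n-|A|}$ such paths, and at most $n^{2r}$ sets with $r$ runs. The expected number of other counted paths that meet $\pi$ is therefore at most
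\begin{equation}
Ce^{\ln^2S}\sum_{r\ge1}n^{2r}e^{-rS/4}=q^{-1/4+o(1)}.\label{pair}
\end{equation}

We now use the coupling form of the Stein--Chen theorem \cite{BHJ}. If, for each $\pi$, the variable $1+\mathcal N_\pi$ has the law of $\mathcal N$ given that $\pi$ is counted, then the law of $\mathcal N$ is within $\max_\pi\E|\mathcal N-\mathcal N_\pi|$, in total variation, of the Poisson law with the same mean.

To construct $\mathcal N_\pi$, draw new labels and a new Gumbel variable for $\pi$ from the conditional law. Install each new label by a transposition with the spin value that carried it, which we call its \emph{partner}. Only paths that meet $\pi$ or pass through a partner can change status. Their expected numbers are bounded as follows.
\begin{itemize}
\item Counted paths meeting $\pi$: at most $n\E\mathcal N/(q-4)$ before the change, by symmetry, and at most \eqref{pair} after it.
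\item Counted paths through a partner, before the change: at most $2Nq^{-1+o(1)}\E\mathcal N$. Indeed, the new labels are independent of the old configuration. Their law has density at most $C\Delta$ with respect to $\tilde\mu$, by \eqref{Lambda}.
\item Counted paths through a partner, after the change: at most $2N\E\mathcal N_\pi/(q-4)$. Indeed, the old labels of $\pi$ are uniform and independent of the new configuration, so the partners are too.
\end{itemize}
We have $\E\mathcal N=q^{o(1)}$ and $\E\mathcal N_\pi\le\E\mathcal N+\E|\mathcal N-\mathcal N_\pi|$. It follows that
\begin{equation}
\big|\Prob(\mathcal N=0\,|\F)-e^{-\E[\mathcal N|\F]}\big|\le q^{-1/5}.\label{Poisson}
\end{equation}

\paragraph{Step 6: the law of $W$.}
Put $\Xi=\alpha\ln\sum_\tau e^{\kappa/\alpha}$, so that $mW=\Xi+\sum_e\varphi_e$ up to a constant. By max-stability, $\max_\tau(\kappa+\alpha G)$ has the law of $\Xi+\alpha G$, with one independent Gumbel variable per entry.

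We first bound the tails. Since $\alpha\le1$, on (a)--(e) we have $\E[e^\Xi|\F]\le\sum_\tau\E[e^\kappa|\F]\le2q^n$. At $y=nS-3\ln S$ we have $\Lambda(y)\ge cS^2$. Using \eqref{Poisson} and $\Prob(G\le0)=1/e$, the probability that $\Xi<y$ is $O(q^{-1/5})$. Unconditionally,
\begin{equation}
\Prob\big(|\Xi-nS|>3\ln S+u\big)\le2e^{-u}+e^{-cS^{0.8}}\qquad(u\ge0).\label{tail}
\end{equation}

Next, on (a)--(e), Steps 4 and 5 show that the joint distribution function of the maxima is $\prod_k\exp(-\Lambda_k(y_k))$, up to a negligible error, when all $|y_k-nS|\le\ln^2S$. The probability outside this window is negligible. Joint moments of fixed order therefore factorise up to negligible errors. By \eqref{Lambda}, each maximum minus $\zeta$ has the moments of a standard Gumbel variable up to $\tO(\eta)$.

The independent terms $\alpha G$ are removed by binomial expansion. Let $\gamma$ be Euler's constant and $\xi=\Xi-\zeta-(1-\alpha)\gamma$. For up to four distinct entries and fixed powers $p_k$,
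\begin{equation}
\E\Big[\prod_k\xi_k^{p_k}\Big|\F\Big]=\prod_k\big(g_{p_k}+\tO(\eta_k)\big)+\text{negligible},\label{mom}
\end{equation}
where the $g_p$ are bounded constants, $g_1=0$ and $g_2=\pi^2(1-\alpha^2)/6$.

Up to a term common to all entries, we can now write
\begin{equation}
mW(\sigma,\sigma')=a(\sigma)+a'(\sigma')+\xi(\sigma,\sigma'),\label{split}
\end{equation}
where $a$ and $a'$ are the sums of $\varphi_e-\E\varphi_e$ over links $0$ and $n$. They are $\F$-measurable. By \eqref{B}, $\|a\|_p\le Cp$. By Rosenthal's inequality, \eqref{E2} and \eqref{E3},
\begin{equation}
\|a\|_4\le C\sqrt b\,m^2S^{-0.39}+\tO(b^{1/4}m^2)+CS^{-0.3}\le CS^{-0.29}.\label{a}
\end{equation}
The same bounds hold for $a'$.

Let $\av\cdot_\sigma$ be the average along row $\sigma$. We expand powers of this average and apply \eqref{mom} and \eqref{omega}. Terms with a repeated entry form a fraction $O(1/q)$. We obtain
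\begin{equation}
\|\av\xi_\sigma\|_4+\|\av{\xi^2}_\sigma-g_2\|_2+\|\av{\xi a'}_\sigma\|_2=\tO(S^{-0.4}),\label{rows}
\end{equation}
and likewise for columns.

\paragraph{Step 7: closing the induction.}
Set $\lambda'=\sqrt{g_2}/m$. This has the value stated in the Lemma and is of order $1/t$. We check the four conditions for $(W-\av W)/\lambda'$, using \eqref{split}.
\begin{itemize}
\item[(H4)] By \eqref{a} and \eqref{rows}, the row and column variances are $1+\tO(S^{-0.4})$ in $L^2$.
\item[(H3)] By the same bounds, the fields are $O(S^{-0.29})$ in $L^4$.
\item[(H2)] By \eqref{mom}, the $L^{24}$ norm is $O(1)$.
\item[(H1)] For $p\le S^{0.76}$, \eqref{tail} bounds the $L^p$ norm by $C(p+\ln S)$.
\end{itemize}
Undoing the truncation changes $W$ with probability at most $Nq^{-2}$. By \eqref{rough} and the Cauchy--Schwarz inequality, this has a negligible effect on all norms with $p\le S^{0.76}$. For $S^{0.76}\le p\le2M$, \eqref{rough} directly gives the bound $CS=o(S^{1/4}p)$.

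Finally, the special piece also contains the unmoved fields. By \eqref{V} their norm in units of $\lambda'$ is $o(S^{1/4}p)$. Every condition thus holds with an extra factor $o(1)$. \qed

\section{Supporting Information: the liquid phase}

An entry of the coupling $j$ generated by a branch is an average of double differences
\[
W(\sigma,\sigma')-W(\bar\sigma,\sigma')-W(\sigma,\bar\sigma')+W(\bar\sigma,\bar\sigma').
\]
Interpolate linearly between the two rows of $J_0$ and between the two columns of $J_n$. The mixed derivative is $\beta$ times a thermal covariance, so
\[
|j|_\infty\le4|J_0|_\infty\min(1,\beta|J_n|_\infty).
\]
Let $u_x=4b\beta\||J|_\infty\|_2$ at step $x$. Independence of $J_0$ and $J_n$ gives
\begin{equation}
u_{x+1}\le u_x^2.\label{contract}
\end{equation}
It remains to show that $u_1<1$ when $T\ge T_K+\varepsilon$.

At the first step an inner link has independent Gaussian entries of variance $M$. Put $A_k=e^{\beta K_k}/(q\,\E e^{\beta K_k})$, entry by entry, and $P_k=A_1\cdots A_k$. Choose $p\in(1,2]$, depending only on $\varepsilon$, with $p\beta^2\le2\ln2-c$. Then
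\[
\vartheta:=q^{1-p}\,\E|qA_k-1|^p\le2\exp\big[-(p-1)(S-p\beta^2M/2)\big]\le e^{-cS}.
\]
We use the von Bahr--Esseen inequality \cite{vBE}: $\E|\sum Z_i|^p\le2\sum\E|Z_i|^p$ for independent centred variables.

\emph{The minors are small.} Fix two rows of $P_k$, and let $B_k(\tau,\bar\tau)$ be their $2\times2$ minors. Then
\[
B_{k+1}(\tau',\bar\tau')=\sum_{\tau,\bar\tau}B_k(\tau,\bar\tau)A_{k+1}(\tau,\tau')A_{k+1}(\bar\tau,\bar\tau').
\]
For $\tau'\ne\bar\tau'$ the two columns of $A_{k+1}$ are independent. Write each entry as $1/q$ plus a centred part. The constant term vanishes because $B_k$ is antisymmetric. Applying the inequality once to each linear term and twice to the bilinear term gives
\[
\max\E|B_{k+1}|^p\le3(4\vartheta+4\vartheta^2)\max\E|B_k|^p.
\]
Starting from the identity matrix, we get $\E|B_{n-1}|^p\le e^{-cnS}$.

\emph{The entries are not small.} Let $z_k$ be $q$ times an entry of $P_k$, so $\E z_k=1$. The same inequality gives $\|z_{k+1}\|_p\le2\|z_k\|_p$ for $k\ge1$, whence $\|z_{n-1}\|_p\le q2^n$. By H\"older's inequality, $\Prob(z_{n-1}\ge1/2)\ge e^{-CS}$.

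Now $\ln z_{n-1}$ is a $\beta\sqrt{nM}$-Lipschitz function of standard Gaussians. Gaussian concentration first gives $\E\ln z_{n-1}\ge-CS\sqrt n$. It then gives $\Prob(\ln z_{n-1}<-c'nS)\le e^{-c''nS}$ for any fixed $c'>0$.

\emph{Conclusion.} Take $c'$ small. Since $n\to\infty$, we can afford a union bound over all $q^4$ minors. Outside an event of probability $e^{-cnS}$, every cross-ratio of $P_{n-1}$ is within $e^{-cnS}$ of $1$. The matrix $P_{n-1}$ then has rank one up to relative errors of this size. Whatever the end links and their fields, it follows that $\beta|j|_\infty\le Ce^{-cnS}$. On the exceptional event we use $|j|_\infty\le4|J_0|_\infty$ and the Cauchy--Schwarz inequality. Thus $u_1\le e^{-cnS}$, and \eqref{contract} proves (ii). \qed

\begin{thebibliography}{99}
\bibitem{KTW} T.~R. Kirkpatrick, D. Thirumalai, P.~G. Wolynes, Phys. Rev. A 40, 1045 (1989).
\bibitem{Derrida} B. Derrida, Phys. Rev. B 24, 2613 (1981).
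\bibitem{AB} M.~C. Angelini, G. Biroli, Proc. Natl. Acad. Sci. USA 114, 3328 (2017); arXiv:1604.03717.
\bibitem{AB2} M.~C. Angelini, G. Biroli, J. Stat. Phys. 167, 476 (2017); arXiv:1702.03092.
\bibitem{Angelini} M.~C. Angelini, \emph{Real-space renormalization group for spin glasses}, arXiv:2302.05292.
\bibitem{FPR} S. Franz, G. Parisi, F. Ricci-Tersenghi, J. Phys. A 41, 324011 (2008).
\bibitem{DBM} B. Drossel, H. Bokil, M.~A. Moore, Phys. Rev. E 62, 7690 (2000).
\bibitem{GD} E. Gardner, B. Derrida, J. Phys. A 22, 1975 (1989).
\bibitem{CBTT} C. Cammarota, G. Biroli, M. Tarzia, G. Tarjus, Phys. Rev. Lett. 106, 115705 (2011); arXiv:1007.2509.
\bibitem{YM} J. Yeo, M.~A. Moore, Phys. Rev. E 86, 052501 (2012).
\bibitem{Gupta} P. Gupta, A. Sharma, B. Vedula, J. Yeo, M.~A. Moore, arXiv:2604.15433.
\bibitem{Castellana} M. Castellana et al., Phys. Rev. Lett. 104, 127206 (2010).
\bibitem{Castellana2} M. Castellana, \emph{Rigorous results for hierarchical models of structural glasses}, arXiv:1403.5667.
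\bibitem{CE} P. Collet, J.-P. Eckmann, Commun. Math. Phys. 93, 379 (1984).
\bibitem{Pei} Y.~R. Pei, \emph{Positive-temperature spin-glass order on the three-dimensional Migdal--Kadanoff lattice}, arXiv:2609.38220.
\bibitem{Gardner} E. Gardner, J. Phys. France 45, 1755 (1984).
\bibitem{BR} R.~R. Bahadur, R. Ranga Rao, Ann. Math. Statist. 31, 1015 (1960).
\bibitem{BHJ} A.~D. Barbour, L. Holst, S. Janson, \emph{Poisson Approximation} (Oxford University Press, 1992), Chapters 1 and 2.
\bibitem{vBE} B. von Bahr, C.-G. Esseen, Ann. Math. Statist. 36, 299 (1965).
\end{thebibliography}

\end{document}
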